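\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Shi}{Shi}
\DeclareMathOperator{\Ish}{Ish}
\DeclareMathOperator{\Der}{Der}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\nn}{\mathbf{n}}

\begin{document}

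\title{Every free deformation of type $A$ or $B$ has an Ish partner}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In types $A$ and $B$, the Shi arrangement has the same exponents as the supersolvable Ish arrangement. We prove that every free deformation of these Coxeter arrangements has the same exponents as a unique standard Ish arrangement. More generally, we determine all exponents of free positive multiplicities on the full monomial arrangements, in every rank. The reason is a gap theorem for exponents, which has a uniform version for all Weyl groups. A dual argument determines all exponents of free arrangements over any finite field. They are exactly those of the supersolvable arrangements over that field.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Phi$ be an irreducible crystallographic root system of rank $\ell$, with positive roots $\Phi^+$ and Coxeter number $h$. Its \textbf{Coxeter arrangement} and \textbf{Shi arrangement} are
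\[
\Cox(\Phi)\coloneqq\{\alpha=0\mid\alpha\in\Phi^+\},\qquad
\Shi(\Phi)\coloneqq\{\alpha=0,1\mid\alpha\in\Phi^+\}.
\]
The \textbf{Ish arrangement} was defined in type $A$ by Armstrong \cite{Arm13} and in type $B$ by Tran and Tsujie \cite{TT23}. In essential coordinates, with $a$ ranging over integers,
\begin{align*}
\Ish(A_\ell)&\coloneqq\{x_i-x_j=0\mid i<j\}\cup\{x_i=a\mid 0\le a\le\ell+1-i\},\\
\Ish(B_\ell)&\coloneqq\{x_i\pm x_j=0\mid i<j\}\cup\{x_i=a\mid i-\ell\le a\le\ell+1-i\}.
\end{align*}
We write $\cc\A$ for the cone over $\A$. The remaining terminology is collected in \S\ref{sec:prelim}.

\begin{theorem}[\cite{Ath98,Yo04,AST17,TT23}]\label{thm:known}
Let $\Phi$ be $A_\ell$ or $B_\ell$. Both $\cc\Shi(\Phi)$ and $\cc\Ish(\Phi)$ are free with exponents $\{1,h,\dots,h\}$, and the second is supersolvable.
\end{theorem}

Coincidences of this kind are known as Shi/Ish dualities \cite{AR12}. They have been established one family at a time, for instance for the Shi descendants and the free deleted Shi arrangements of \cite{TT23}. In each case the exponents on both sides are computed and compared.

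We show that the agreement of exponents needs no hypothesis other than freeness. This follows from a complete answer to the question of which exponents occur. We treat three settings:
\begin{itemize}
\item deformations and multiplicities in types $A$ and $B$ (\S\ref{sub:AB});
\item multiplicities on an arbitrary Weyl arrangement (\S\ref{sub:Weyl});
\item arbitrary arrangements over a finite field (\S\ref{sub:finite}).
\end{itemize}
The answer is complete in the first and third settings. In the second we obtain necessary conditions only. We do not classify the free arrangements themselves, and we do not settle Terao's conjecture in characteristic zero.

\subsection{Deformations of types $A$ and $B$}\label{sub:AB}

Fix $r\ge1$, let $\mu_r\subseteq\C$ be the group of $r$-th roots of unity, and put $\omega=\exp(2\pi\sqrt{-1}/r)$. The \textbf{full monomial arrangement} in $\C^\ell$ is
\[
\M(r,\ell)\coloneqq\{x_i=0\mid1\le i\le\ell\}\cup\{x_i=\zeta x_j\mid i<j,\ \zeta\in\mu_r\}.
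\]
It is $\Cox(A_\ell)$ for $r=1$ and $\Cox(B_\ell)$ for $r=2$. Its exponents are
\[
e_i\coloneqq(i-1)r+1\qquad(1\le i\le\ell).
\]
A \textbf{deformation} of a central arrangement $\B$ is obtained by replacing each hyperplane of $\B$ with an arbitrary nonempty finite set of its translates. We call a deformation \textbf{free} if its cone is free.

\begin{definition}\label{def:ish}
Let $N(n)$ be the set of the first $n$ terms of the sequence
\[
0,\quad 1,\omega,\dots,\omega^{r-1},\quad 2,2\omega,\dots,2\omega^{r-1},\quad3,\dots
\]
A tuple $\nn=(n_1,\dots,n_\ell)$ of positive integers is \textbf{standard} if $n_i\ge n_{i+1}+r$ whenever $n_{i+1}>1$. The corresponding \textbf{standard Ish arrangement} is
\[
\Ish_r(\nn)\coloneqq\M(r,\ell)\cup\{x_i=a\mid1\le i\le\ell,\ a\in N(n_i)\}.
\]
\end{definition}

For $r=1,2$ the sets $N(n)$ are intervals of integers, and $\Ish_r(\nn)$ is one of the $N$-Ish arrangements of \cite{AST17,TT23}. Here is the first main result.

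\begin{theorem}\label{thm:AB}
For a multiset $\dd$ of $\ell$ nonnegative integers, the following are equivalent.
\begin{enumerate}[(1)]
\item $\dd$ is the multiset of exponents of a free multiplicity $m\ge1$ on $\M(r,\ell)$.
\item $\exp(\cc\A)=\{1\}\cup\dd$ for a free deformation $\A$ of $\M(r,\ell)$.
\item $\exp(\cc\Ish_r(\nn))=\{1\}\cup\dd$ for a standard tuple $\nn$.
\item $\dd$ contains every $e_i$ with $e_i\ge\min\dd$.
\end{enumerate}
The tuple in (3) is unique, and $\cc\Ish_r(\nn)$ is supersolvable.
\end{theorem}

Terao's factorization theorem and Zaslavsky's formulas give the following consequence.

\begin{corollary}
Every free real deformation of $\Cox(A_\ell)$ or $\Cox(B_\ell)$ has the same characteristic polynomial as exactly one standard Ish arrangement of its type. The two arrangements have the same numbers of regions and of bounded regions.
\end{corollary}

We call this arrangement the \textbf{Ish partner}. For $\dd=\{h,\dots,h\}$ one finds $n_i=h-e_i+1$. Hence the partners of $\Shi(A_\ell)$ and $\Shi(B_\ell)$ are precisely $\Ish(A_\ell)$ and $\Ish(B_\ell)$.

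The substance of Theorem \ref{thm:AB} is the implication $(1)\Rightarrow(4)$. In type $B$ it says that the exponents cannot skip an odd number between their minimum and $2\ell-1$. For example, no positive multiplicity on $\Cox(B_3)$ is free with exponents $\{4,6,6\}$ or $\{2,4,5\}$.

In rank two, this implication follows from the known formula for the exponents of small multiplicities \cite{WY07}. In type $A$, free multiplicities have been studied through explicit classifications; see \cite{ANN09,DFMS20} and the recent preprint \cite{Gr26}. Our proof uses no classification, and we know of none for multiplicities in type $B$. We construct logarithmic forms that vanish nowhere outside the origin, whatever the multiplicity. The construction uses antiderivatives of one-variable polynomials, an idea that appears for constant and other special multiplicities in \cite{BM08,FWY25}.

\subsection{Arbitrary Weyl arrangements}\label{sub:Weyl}

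The second main result is a gap theorem for all types. It holds on both sides of every odd constant multiplicity.

\begin{theorem}\label{thm:Weyl}
Let $k\ge0$, and let $0<e<h$ be coprime to $h$. Let $m$ be a free multiplicity on $\Cox(\Phi)$, and suppose that $kh+e$ is not one of its exponents.
\begin{enumerate}[(1)]
\item If $m\ge2k+1$, then all exponents are greater than $kh+e$.
\item If $m\le2k+1$, then all exponents are less than $kh+e$.
\end{enumerate}
\end{theorem}

With $k=0$, part (1) applies to all free deformations of $\Cox(\Phi)$, and part (2) applies to all its free subarrangements. For example, suppose the characteristic polynomial of a free deformation of $\Cox(E_8)$ has a root at most $7$. Then it is divisible by
\[
(t-7)(t-11)(t-13)(t-17)(t-19)(t-23)(t-29).
\]
The proof builds on the description of constant multiplicities by Terao \cite{Te02} and Yoshinaga \cite{Yo02}. The results of \cite{Yo02,AY09} concern multiplicities that differ from an even constant by at most one. In Theorem \ref{thm:Weyl} the multiplicity is bounded on one side only.

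\subsection{Arrangements over finite fields}\label{sub:finite}

The third main result is a counterpart of Theorem \ref{thm:AB} for subarrangements, with the inequality reversed.

\begin{theorem}\label{thm:finite}
Let $\U$ be one of the following:
\begin{enumerate}[(a)]
\item the arrangement of all linear hyperplanes in $\F_q^\ell$, with $e_i\coloneqq q^{i-1}$ for $1\le i\le\ell$;
\item $\M(r,\ell)$, with $e_i=(i-1)r+1$ for $1\le i\le\ell$.
\end{enumerate}
For a multiset $\dd$ of $\ell$ nonnegative integers, the following are equivalent.
\begin{enumerate}[(1)]
\item $\dd=\exp(\A)$ for a free $\A\subseteq\U$.
\item $\dd=\exp(\A)$ for a supersolvable $\A\subseteq\U$.
\item $\dd$ contains every $e_i$ with $e_i\le\max\dd$.
\end{enumerate}
\end{theorem}

Thus every free arrangement over $\F_q$ has a supersolvable partner over $\F_q$. The closest earlier work is that of Yoshinaga \cite{Yo07}, who obtained the restriction in case (a) in rank three. In case (b), the statement for $r=1$ is a familiar property of chordal graphs. For $r=2$ the free subarrangements themselves are studied in \cite{TB26}.

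The Frobenius derivation is also what obstructs freeness in Ziegler's example \cite{Zi90} and in Tsujie's counterexample to Terao's conjecture over $\F_{121}$ \cite{Ts26}. The nonfree member of Tsujie's pair is defined over $\F_{11}$ and has characteristic polynomial $(t-1)(t-13)^2$, which violates (3). Theorem \ref{thm:finite} gives this obstruction in every rank. It also shows that no further obstruction can be read from $q$ and the proposed exponents alone.

The \textbf{critical exponent} of an arrangement $\A$ in $\F_q^\ell$ is the least $c\ge0$ with $\chi_\A(q^c)\ne0$. Determining it is the critical problem of Crapo and Rota \cite{CR70}.

\begin{corollary}\label{cor:critical}
The critical exponent of a free arrangement $\A$ in $\F_q^\ell$ is the least $c\ge0$ such that $q^c$ exceeds all exponents of $\A$. Moreover,
\[
|\A|\le\frac{q^c-1}{q-1}+(\ell-c)(q^c-1),
\]
and this bound is attained for every $0\le c\le\ell$.
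\end{corollary}

\section{Preliminaries}\label{sec:prelim}

\subsection{Free arrangements and multiarrangements}

We follow \cite{OT92,Zi89}. Let $\K$ be a field, $V=\K^\ell$ and $S=\K[x_1,\dots,x_\ell]$. A derivation $\theta=\sum f_i\partial_i$ has degree $d$ if all $f_i$ are forms of degree $d$. Its value at a point $P$ is $\theta(P)=(f_1(P),\dots,f_\ell(P))$. For $v\in V$ we write $\partial_v=\sum v_i\partial_i$.

Let $\B$ be a central arrangement, with defining forms $\alpha_H$, and let $m\colon\B\to\Z_{\ge0}$ be a \textbf{multiplicity}. Inequalities between multiplicities are meant pointwise. Put
\[
D(\B,m)\coloneqq\{\theta\in\Der(S)\mid\theta(\alpha_H)\in\alpha_H^{m(H)}S\text{ for all }H\in\B\}.
\]
This graded module has rank $\ell$. If it is free, we call $m$ \textbf{free}, and the degrees of a homogeneous basis are the \textbf{exponents}. The case $m=1$ defines $D(\B)$, freeness of $\B$, and $\exp(\B)$. These notions are unchanged by field extension, so we complexify real arrangements without comment.

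We use three standard facts.
\begin{itemize}
\item \textbf{Saito's criterion.} A set of $\ell$ elements of $D(\B,m)$ is a basis if and only if its coefficient determinant is a nonzero constant times $\prod\alpha_H^{m(H)}$.
\item \textbf{Terao's factorization.} If $\exp(\B)=\{d_1,\dots,d_\ell\}$, then $\chi_\B(t)=\prod(t-d_i)$. Also, $\chi_{\cc\A}(t)=(t-1)\chi_\A(t)$ for every affine arrangement $\A$.
\item \textbf{Ziegler's theorem.} Let $\A$ be a free deformation of $\B$ with $\exp(\cc\A)=\{1\}\cup\dd$. Let $m(H)$ be the number of translates of $H$ in $\A$. Then $m$ is free with exponents $\dd$.
\end{itemize}

The following observation is immediate from the definition.

\begin{lemma}\label{lem:constant}
Suppose that $v$ lies on every hyperplane of $\B$ through the point $P$. Put $g=\prod_{H\not\ni P}\alpha_H^{m(H)}$. Then $g\partial_v\in D(\B,m)$ and $g(P)\neq0$.
\end{lemma}

All our restrictions on exponents come from the next lemma.

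\begin{lemma}\label{lem:gap}
Let $m$ be a free multiplicity on $\B$, and let $n$ be an integer that is not one of its exponents. Let $P$ range over the nonzero points of $\overline{\K}{}^{\ell}$.
\begin{enumerate}[(1)]
\item Suppose that an $S$-linear map $\varphi\colon D(\B,m)\to S$ lowers degrees by $n$, and that for each $P$ some element of its image is nonzero at $P$. Then all exponents are greater than $n$.
\item Suppose that $\theta\in D(\B,m)$ has degree $n$, and that $\theta(P)\ne0$ for each $P$. Then all exponents are less than $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta_1,\dots,\eta_\ell$ be a homogeneous basis, of degrees $d_1,\dots,d_\ell$. In case (1), put $g_i=\varphi(\eta_i)$, a form of degree $d_i-n$. In case (2), write $\theta=\sum g_i\eta_i$, so that $g_i$ is a form of degree $n-d_i$.

In both cases the $g_i$ have no common zero outside the origin. None of them is a nonzero constant, since $n\ne d_i$. But fewer than $\ell$ forms of positive degree in $\ell$ variables always have a nonzero common zero. Hence all $\ell$ of the $g_i$ are nonzero and of positive degree.
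\end{proof}

\subsection{Supersolvable arrangements}

A central arrangement $\B$ of rank $s$ is \textbf{supersolvable} if it has a chain $\varnothing=\B_0\subset\dots\subset\B_s=\B$ with the following two properties. Each $\B_j$ has rank $j$. The intersection of any two distinct members of $\B_j\setminus\B_{j-1}$ lies in a member of $\B_{j-1}$. Such a chain is called an \textbf{M-chain}.

\begin{theorem}[\cite{JT84}]\label{thm:ss}
An arrangement with an M-chain is free. Its exponents are the numbers $|\B_j\setminus\B_{j-1}|$ for $1\le j\le s$, together with $\ell-s$ zeros.
\end{theorem}

\subsection{Even multiplicities on Coxeter arrangements}

Let $W$ be the Weyl group of $\Phi$, acting on its complexified reflection representation $V$. For $v\in V$, write $\nabla_v(\sum f_i\partial_i)=\sum(\partial_vf_i)\partial_i$.

\begin{theorem}[\cite{Te02,Yo02}]\label{thm:even}
For each $k\ge0$ there is a $W$-invariant derivation $\xi_k$ of degree $kh+1$ such that
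\[
S\otimes V\longrightarrow D(\Cox(\Phi),2k),\qquad g\otimes v\longmapsto g\nabla_v\xi_k,
\]
is an isomorphism of $S$-modules.
\end{theorem}

This isomorphism is $W$-equivariant because $\xi_k$ is invariant. It sends $1\otimes V$ to degree $kh$.

\section{Deformations of types $A$ and $B$}

Throughout this section $\K=\C$ and $\M=\M(r,\ell)$.

\subsection{Nowhere vanishing logarithmic forms}

The derivations $\theta_j=\sum_ix_i^{e_j}\partial_i$, for $1\le j\le\ell$, lie in $D(\M)$. Their determinant is $\prod_ix_i\prod_{i<j}(x_j^r-x_i^r)$, so they form a basis. To $\theta=\sum_jc_j\theta_j\in D(\M)$ we attach the polynomial
\[
u_\theta(t)\coloneqq\sum_{j=1}^\ell c_jt^{e_j}\in S[t].
\]
It has degree at most $e_\ell$ in $t$, and it satisfies
\begin{equation}\label{eq:interp}
u_\theta(0)=0,\qquad u_\theta(\zeta x_i)=\zeta\,\theta(x_i)\quad(\zeta\in\mu_r,\ 1\le i\le\ell).
\end{equation}

\begin{definition}
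Let $F(t)=\prod_{i=1}^\ell(t^r-x_i^r)$. For $1\le k\le\ell$ and $\theta\in D(\M)$, let $\varphi_k(\theta)\in S$ be the coefficient of $t^{-r(\ell-k+1)}$ in the expansion of $u_\theta'(t)/F(t)$ in powers of $1/t$.
\end{definition}

Let $s_j$ be the complete symmetric polynomial of degree $j$ in $x_1^r,\dots,x_\ell^r$. Then $1/F(t)=\sum_{j\ge0}s_jt^{-r(\ell+j)}$, and so
\[
\varphi_k\Bigl(\sum_jc_j\theta_j\Bigr)=\sum_{j=k}^\ell e_jc_js_{j-k}.
\]
Since $s_{j-k}$ has degree $e_j-e_k$ in $S$, the map $\varphi_k$ is $S$-linear and lowers degrees by $e_k$.

\begin{proposition}\label{prop:forms}
Let $m\ge1$ be any multiplicity on $\M$, free or not, and let $P\in\C^\ell\setminus\{0\}$. There is $\theta\in D(\M,m)$ such that $\varphi_k(\theta)(P)\ne0$ for all $k$.
\end{proposition}

\begin{proof}
Write $P=(p_1,\dots,p_\ell)$, and let a bar denote evaluation of coefficients at $P$. Choose $a$ with $p_a\ne0$, and put $b=p_a^r$. Then $t^r-b$ divides $\overline F$. Define $w\in\C[t]$ by
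\[
w'(t)=\frac{\overline F(t)}{t^r-b},\qquad w(0)=0.
\]
Since $w'$ is a polynomial in $t^r$, we have $w(\zeta t)=\zeta w(t)$ for $\zeta\in\mu_r$. Also $\deg w=e_\ell$.

It follows that $v=(w(p_1),\dots,w(p_\ell))$ lies on every hyperplane of $\M$ through $P$. By Lemma \ref{lem:constant}, there is $g\in S$ with $g(P)\ne0$ and
\[
\theta\coloneqq g\partial_v\in D(\M,m)\subseteq D(\M).
\]
We claim that
\begin{equation}\label{eq:claim}
\overline{u_\theta}=g(P)\,w.
\end{equation}

Put $G(t)=tF(t)$. It has the $r\ell+1$ distinct roots $0$ and $\zeta x_i$ in $S$. Let $\rho$ be a root of $\overline G$ of multiplicity $\nu$. Then exactly $\nu$ roots $y_1,\dots,y_\nu$ of $G$ take the value $\rho$ at $P$. By \eqref{eq:interp} and the properties of $w$, we have $u_\theta(y_j)=g\,w(\rho)$ for each $j$. As $S$ is a domain, $\prod_j(t-y_j)$ divides $u_\theta-g\,w(\rho)$ in $S[t]$. Evaluating at $P$ gives
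\[
\overline{u_\theta}\equiv g(P)\,w(\rho)\pmod{(t-\rho)^\nu}.
\]
On the other hand, $w'=\overline G/\bigl(t(t^r-b)\bigr)$, and the denominator is squarefree. So $w'$ vanishes at $\rho$ to order at least $\nu-1$, and
\[
w\equiv w(\rho)\pmod{(t-\rho)^\nu}.
\]
These congruences hold for every root $\rho$ of $\overline G$. Therefore $\overline G$ divides $\overline{u_\theta}-g(P)w$. The latter polynomial has degree at most $e_\ell<r\ell+1=\deg\overline G$, which proves \eqref{eq:claim}.

Consequently
\[
\frac{\overline{u_\theta}{}'(t)}{\overline F(t)}=\frac{g(P)}{t^r-b}=g(P)\sum_{j\ge0}b^jt^{-r(j+1)}.
\]
Hence $\varphi_k(\theta)(P)=g(P)\,b^{\ell-k}\ne0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:AB}}

We first compute the exponents of the standard Ish arrangements. For $r=1,2$ this is contained in \cite{AST17,TT23}.

\begin{proposition}\label{prop:ish}
If $\nn$ is standard, then $\cc\Ish_r(\nn)$ is supersolvable with exponents $\{1\}\cup\{n_i+e_i-1\}_{i=1}^\ell$.
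\end{proposition}

\begin{proof}
We have $\mu_rN(1)=N(1)$ and $\mu_rN(n)\subseteq N(n+r-1)$. Since $\nn$ is standard, it follows that $\mu_rN(n_j)\subseteq N(n_i)$ whenever $i<j$.

Let $z$ be the coning variable. For $0\le j\le\ell$, let $\A_j$ consist of the hyperplanes of the cone whose equations involve only $z,x_1,\dots,x_j$. Thus $\A_0=\{z=0\}$, and $\A_j$ has rank $j+1$. The set $\A_j\setminus\A_{j-1}$ consists of the $n_j+e_j-1$ hyperplanes
\[
x_j=az\quad(a\in N(n_j)),\qquad x_j=\zeta x_i\quad(i<j,\ \zeta\in\mu_r).
\]
Eliminating $x_j$ between two of them gives one of the equations $z=0$, $x_i=\zeta^{-1}az$, $x_i=0$ or $x_i=\zeta'x_{i'}$, with $i,i'<j$. Each of these defines a member of $\A_{j-1}$. So the $\A_j$, preceded by $\varnothing$, form an M-chain, and Theorem \ref{thm:ss} applies.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:AB}}]
The implication $(3)\Rightarrow(2)$ holds because $\Ish_r(\nn)$ is a deformation of $\M$ and is free by Proposition \ref{prop:ish}. The implication $(2)\Rightarrow(1)$ is Ziegler's theorem.

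Assume (1), and suppose that $e_k\notin\dd$. By Proposition \ref{prop:forms}, the restriction of $\varphi_k$ to $D(\M,m)$ satisfies the hypothesis of Lemma \ref{lem:gap}(1) with $n=e_k$. Hence $e_k<\min\dd$. This proves (4).

Assume (4), and let $c$ be the number of indices $i$ with $e_i<\min\dd$. Then $\dd$ contains $e_{c+1},\dots,e_\ell$. So we can list its elements as $d_1,\dots,d_\ell$ with
\begin{equation}\label{eq:order}
d_1\ge\dots\ge d_c>e_c,\qquad d_i=e_i\quad(c<i\le\ell),
\end{equation}
where the first condition is empty if $c=0$. Put $n_i=d_i-e_i+1$. Then $n_i>1$ for $i\le c$, and $n_i=1$ for $i>c$. For $i<c$ we have $n_i-n_{i+1}=d_i-d_{i+1}+r\ge r$. Thus $\nn$ is standard, and Proposition \ref{prop:ish} gives (3).

For uniqueness, let $\nn$ be any standard tuple as in (3). Put $d_i=n_i+e_i-1$, and let $c$ be the number of entries of $\nn$ greater than $1$. These entries come first, and \eqref{eq:order} holds. It follows that $c$ is the number of $i$ with $e_i<\min\dd$. Hence $\dd$ determines $c$, and then \eqref{eq:order} determines $\nn$.
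\end{proof}

\begin{example}
Theorem \ref{thm:AB} can fail in positive characteristic. In characteristic two, take $m=2$ on $\M(1,3)$. By Saito's criterion the derivations $\sum_ix_i^{2j}\partial_i$, for $j=1,2,3$, form a basis. The exponents $\{2,4,6\}$ omit $e_3=3$.
\end{example}

\section{Proof of Theorem \ref{thm:Weyl}}

Write $\B=\Cox(\Phi)$. We need two lemmas. The first is known from the theory of rational Cherednik algebras \cite{BEG03,GG12}. We include an elementary proof.

\begin{lemma}\label{lem:map}
For every positive integer $a$ coprime to $h$, there is a $W$-equivariant polynomial map $f\colon V\to V$, homogeneous of degree $a$, with $f^{-1}(0)=\{0\}$.
\end{lemma}

\begin{proof}
The identity works for $a=1$, and such maps can be composed. So we may assume that $a=p$ is a prime not dividing $h$.

Suppose that $p$ is odd, and put $f(x)=\sum_{\alpha\in\Phi^+}\alpha(x)^p\alpha^\vee$. Each summand is unchanged when $\alpha$ is replaced by $-\alpha$, so $f$ is equivariant. The linear map $x\mapsto\sum_{\alpha\in\Phi^+}\alpha(x)\alpha^\vee$ is also equivariant, and its trace is $2|\Phi^+|=h\ell$. It is therefore multiplication by $h$.

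Use coordinates with respect to a basis of the coroot lattice. Then $f$ has integer coefficients, and
\[
f(x)\equiv\sum_{\alpha\in\Phi^+}\alpha(x_1^p,\dots,x_\ell^p)\,\alpha^\vee=h\,(x_1^p,\dots,x_\ell^p)\pmod p.
\]
The resultant of the components of $f$ is thus nonzero modulo $p$, and hence nonzero. So $f^{-1}(0)=\{0\}$.

If $p=2$, then $h$ is odd, so $\Phi=A_{h-1}$ and $V=\{x\in\C^h\mid\sum x_i=0\}$. Put $f(x)_i=x_i^2-\frac1h\sum_jx_j^2$. At a zero of $f$, all coordinates agree up to sign. An odd number of such coordinates can sum to zero only if they all vanish.
\end{proof}

For $P\in V$, let $W_P$ be its stabilizer and let $X_P\subseteq V$ be the fixed space of $W_P$. For an $S$-module $M$, let $M_P$ be its localization at the maximal ideal $\mathfrak m_P$ of $P$. We write $M(P)=M_P/\mathfrak m_PM_P$ for its fiber.

If $H\in\B$ contains $P$, then its reflection $s_H$ lies in $W_P$, so $X_P\subseteq H$. By Lemma \ref{lem:constant},
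\begin{equation}\label{eq:local}
\partial_v\in D(\B,m)_P\qquad\text{for all $v\in X_P$ and all multiplicities $m$.}
\end{equation}

\begin{lemma}\label{lem:fiber}
Let $M=D(\B,2j)$ with $j\ge0$. The $W_P$-invariant elements of $M(P)$ are exactly the classes of the derivations $\partial_v$ with $v\in X_P$.
\end{lemma}

\begin{proof}
These classes are invariant. Evaluation at $P$ factors through $M(P)$ and sends the class of $\partial_v$ to $v$. So the classes form a subspace of dimension $\dim X_P$. By Theorem \ref{thm:even}, $M(P)\cong V$ as a $W_P$-module. Its space of invariants therefore has dimension $\dim X_P$ as well.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:Weyl}}]
(1) Let $M=D(\B,2k+2)$. Choose $f$ of degree $h-e$ as in Lemma \ref{lem:map}. Let $(\cdot,\cdot)$ be a nondegenerate $W$-invariant symmetric bilinear form on $V$. By Theorem \ref{thm:even}, we can define an $S$-linear map
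\[
\varphi\colon M\longrightarrow S,\qquad\varphi(\nabla_v\xi_{k+1})=(f(x),v).
\]
It is $W$-equivariant and lowers degrees by $(k+1)h-(h-e)=kh+e$. Extend it linearly over the fraction field of $S$ to all rational vector fields.

We first show that $\varphi$ maps $D(\B,2k+1)$ into $S$. Let $\theta\in D(\B,2k+1)$ and $Q=\prod_H\alpha_H$. Since $Q\theta\in M$, we have $\varphi(\theta)\in Q^{-1}S$. So it suffices to exclude a pole along each $H\in\B$.

Put $\alpha=\alpha_H$, let $R$ be the localization of $S$ at the prime $(\alpha)$, and let $y$ be a nonzero vector with $s_Hy=-y$. We can write
\[
\theta=c\,\alpha^{2k+1}\partial_y+\sum_{j=1}^{\ell-1}c_j\partial_{v_j},
\]
where $c,c_j\in S$ and $v_1,\dots,v_{\ell-1}$ is a basis of $H$. The derivations $\partial_{v_j}$ and $\alpha^{2k+2}\partial_y$ lie in $M\otimes_SR$, so their images under $\varphi$ lie in $R$. Moreover, $s_H$ changes the sign of $\varphi(\alpha^{2k+2}\partial_y)$ and acts trivially on $R/\alpha R$. Hence $\varphi(\alpha^{2k+2}\partial_y)\in\alpha R$. This gives $\varphi(\theta)\in R$, as required.

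Since $m\ge2k+1$, we obtain a map $\varphi\colon D(\B,m)\to S$. Let $P\ne0$. The linear functional induced by $\varphi$ on $M(P)$ is $W_P$-invariant, and it is nonzero because $f(P)\ne0$. By averaging over $W_P$, it is nonzero on some invariant element. By Lemma \ref{lem:fiber}, there is $v\in X_P$ with $\varphi(\partial_v)(P)\ne0$. By \eqref{eq:local}, $g\partial_v\in D(\B,m)$ for some $g\in S$ with $g(P)\ne0$. Then $\varphi(g\partial_v)(P)\ne0$, and Lemma \ref{lem:gap}(1) applies.

(2) Let $M=D(\B,2k)$, and choose $f$ of degree $e$ as in Lemma \ref{lem:map}. Regard $f$ as an invariant element of $S\otimes V$. Let $\theta\in M$ be its image under the isomorphism of Theorem \ref{thm:even}. Then $\theta$ is invariant and has degree $kh+e$.

For each $H\in\B$, the reflection $s_H$ changes the sign of $\theta(\alpha_H)$. So this polynomial is either zero or vanishes to odd order along $H$. It is divisible by $\alpha_H^{2k}$, and hence by $\alpha_H^{2k+1}$. Thus $\theta\in D(\B,2k+1)\subseteq D(\B,m)$.

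Let $P\ne0$. The class of $\theta$ in $M(P)\cong V$ is $f(P)$, which is nonzero and $W_P$-invariant. By Lemma \ref{lem:fiber}, it is the class of $\partial_v$ for some $v\ne0$. Therefore $\theta(P)=v\ne0$, and Lemma \ref{lem:gap}(2) applies.
\end{proof}

\begin{example}
In Theorem \ref{thm:Weyl} it is not enough that $e$ be an exponent of $W$. Take $\Phi=E_7$, where $h=18$, and take $k=0$ and $e=9$. The subarrangement of type $E_6$ has exponents $\{0,1,4,5,7,8,11\}$, so the conclusion of (2) fails. Now give multiplicity $1$ to its hyperplanes and multiplicity $2$ to all others. By \cite{AY09}, this multiplicity is free, and its exponents are obtained by subtracting the previous ones from $18$. They are $\{7,10,11,13,14,17,18\}$, so the conclusion of (1) fails too.
\end{example}

\section{Proof of Theorem \ref{thm:finite}}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:finite}}]
The implication $(2)\Rightarrow(1)$ is Theorem \ref{thm:ss}.

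Assume (1). The derivation $\theta_i=\sum_jx_j^{e_i}\partial_j$ lies in $D(\U)\subseteq D(\A)$. In case (a), this is because $\theta_i(\alpha)=\alpha^{e_i}$ for every linear form $\alpha$ over $\F_q$. Case (b) was noted above. Clearly $\theta_i$ vanishes only at the origin. By Lemma \ref{lem:gap}(2), either $e_i\in\dd$ or $e_i>\max\dd$. This proves (3).

Assume (3), and let $c$ be the number of $i$ with $e_i\le\max\dd$. Then
\[
\dd=\{e_1,\dots,e_c,d_{c+1},\dots,d_\ell\},\qquad d_j<e_{c+1}\quad(j>c).
\]
For $0\le j<\ell$, define a set $L_j$ of $e_{j+1}$ linear forms as follows. In case (a), it is the $\F_q$-span of $x_1,\dots,x_j$. In case (b), it is $\{0\}\cup\{\zeta x_i\mid i\le j,\ \zeta\in\mu_r\}$. Let $\U_j\subseteq\U$ consist of the hyperplanes whose equations involve only $x_1,\dots,x_j$. Then
\[
\U_{j+1}\setminus\U_j=\{x_{j+1}=\beta\mid\beta\in L_j\},
\]
and the difference of two distinct elements of $L_j$ defines a member of $\U_j$. Hence $\U_0\subset\dots\subset\U_c$ is an M-chain with steps of sizes $e_1,\dots,e_c$.

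Now, for $j=c+1,\dots,\ell$ in turn, add any $d_j$ of the hyperplanes $x_j=\beta$ with $\beta\in L_c$. If $d_j>0$, this raises the rank by one, and any two of the new hyperplanes meet inside a member of $\U_c$. So the M-chain extends, and the resulting subarrangement of $\U$ is supersolvable with exponents $\dd$. This proves (2).
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:critical}}]
Let $c\ge0$ be least such that $q^c$ exceeds all exponents of $\A$. Then $c\le\ell$. Otherwise Theorem \ref{thm:finite} would give the $\ell$ exponents $1,q,\dots,q^{\ell-1}$ in addition to one that is at least $q^\ell$.

By the same theorem, $1,q,\dots,q^{c-1}$ are exponents, while $q^c$ is not. Terao's factorization shows that $c$ is the critical exponent. The other $\ell-c$ exponents are at most $q^c-1$, and $|\A|$ is the sum of all exponents. This gives the bound. It is attained because the multiset $\{1,q,\dots,q^{c-1},q^c-1,\dots,q^c-1\}$ satisfies condition (3) of Theorem \ref{thm:finite}.
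\end{proof}

\end{document}
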